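\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\declaretheorem{theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Synchronizing Affine Groups: a Reduction Theorem and the Classification in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group $G$ on a finite set is synchronizing if, whenever a
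non-invertible map is adjoined to it, the resulting semigroup contains a
constant map. Among the affine groups $G=\F_p^d\rtimes H$, the synchronizing
ones have been determined for $d\le2$.

We determine them for $d=3$ and every prime $p$: either $H$ contains
$\SL(3,p)$, or $H\le\GamL(1,p^3)$ and an explicit condition on the Singer
difference set holds. This rests on a reduction theorem valid in every
dimension: if $G$ is synchronizing and $H$ does not lie in $\GamL(1,p^d)$,
then $H$ normalizes an absolutely irreducible group which is quasisimple or,
over a small field only, of extraspecial type. It follows that a soluble
synchronizing group of degree $p^d$, with $d\ge3$ and $p>2d^2$, lies in
$\mathrm{A}\GamL(1,p^d)$. For $d=4$ and large $p$ we find all the
synchronizing groups not contained in $\mathrm{A}\GamL(1,p^4)$.

Some problems on the remaining cases are collected at the end.
\end{abstract}

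\section{Introduction}

A finite automaton is synchronizing if some word sends all its states to the
same state. Work on the \v Cern\'y conjecture, which concerns the length of
such a word, led to a parallel notion for groups
\cite{ArnoldSteinberg,neumann}. A permutation group $G$ on a finite set
$\Omega$ is called \emph{synchronizing} if the semigroup $\langle G,f\rangle$
has a constant element for every non-invertible $f:\Omega\to\Omega$. Every
$2$-transitive group has this property, and every group with this property is
primitive. By the O'Nan--Scott theorem, a synchronizing group is affine,
diagonal or almost simple, and the main task of the theory is to decide which
groups of these three types occur. We refer to the surveys \cite{acs,cameron}
for the background, and to \cite{bccsz} for the diagonal type.

This paper is about the affine type. Throughout, $p$ is a prime,
$V=\F_p^d$, $H$ is a subgroup of $\GL(d,p)$, and $G=V\rtimes H$ acts on $V$.
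Maps are written on the right. We call $G$ \emph{one-dimensional} if $V$ can
be identified with the field $\F_{p^d}$ in such a way that
$H\le\GamL(1,p^d)$.

For $d=1$ the degree is prime and $G$ is always synchronizing. The next case
was settled by Ara\'ujo, Cameron and Steinberg \cite[Theorem 7.12]{acs}.

\begin{theorem}\label{two}
For $d=2$, the group $G$ is synchronizing if and only if $H$ permutes the
$1$-dimensional subspaces of $V$ transitively.
\end{theorem}

Beyond this, it is known that synchronization is equivalent to separation for
affine groups \cite{bccsz}. Soicher has computed the synchronizing groups of
degree at most $624$, and has extended Theorem \ref{two} to a condition which
is not both necessary and sufficient. These results are reported in Sections 5
and 6 of Cameron's recent survey \cite{cameron}, which notes that little is
known when $d>2$.

Our first theorem restricts the structure of $H$ in every dimension.

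\begin{restatable}{theorem}{reduction}\label{main}
Suppose that $G$ is synchronizing and not one-dimensional. Then $V$ can be
identified with $\F_q^e$, where $e\ge2$, so that $H\le\GamL(e,q)$ and $H$ has
a normal subgroup $N\le\GL(e,q)$ which is absolutely irreducible and satisfies
one of the following:
\begin{enumerate}
\item[(a)] $N$ is quasisimple;
\item[(b)] $N/Z(N)$ is elementary abelian of order $e^2$, and either
$q<2e^2$, or $e=2$ and $q\le128$.
\end{enumerate}
\end{restatable}

When the characteristic is large compared with the dimension, very little
survives.

\begin{cor}\label{large}
Suppose that $G$ is synchronizing.
\begin{enumerate}
\item[(a)] If $G$ is soluble, $d\ge3$ and $p>2d^2$, then $G$ is
one-dimensional.
\item[(b)] There is a function $p_0$ such that, if $p>p_0(d)$ and $G$ is not
one-dimensional, then the group $N$ of Theorem \ref{main} is quasisimple of
Lie type in characteristic $p$.
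\end{enumerate}
\end{cor}

Since soluble primitive groups are affine, part (a) applies to every soluble
synchronizing group of such a degree.

We next give the classification for $d=3$. Some notation is needed for the
one-dimensional groups. Put $v=p^2+p+1$, let $\alpha$ generate
$\F_{p^3}^*$, and label the point $\alpha^i\F_p$ of the projective plane
$\PG(2,p)$ by $i\in\Z_v$. The lines are then the translates of the
\emph{Singer difference set} \cite{singer}
\[
D=\{i\in\Z_v:\Tr(\alpha^i)=0\}.
\]
A subgroup $H$ of $\GamL(1,p^3)$ acts on $\Z_v$ by maps $i\mapsto p^ki+c$.
Let $m$ be the index in $\Z_v$ of the group of translations that it induces.
Then $H$ induces on $\Z_m$ a group $J$ of order $1$ or $3$. We write $D_m$ for
the image of $D$ in $\Z_m$.

\begin{restatable}{theorem}{dimthree}\label{three}
Let $d=3$. Then $G$ is synchronizing if and only if one of the following
holds:
\begin{enumerate}
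\item[(a)] $H$ contains $\SL(3,p)$;
\item[(b)] $G$ is one-dimensional, and every translate of $D_m$ meets every
orbit of $J$ on $\Z_m$.
\end{enumerate}
The condition on $D_m$ holds if $m\le\sqrt p+1$, and fails if $m>3(p+1)$.
\end{restatable}

If $J$ has a fixed point, as it does when $3\nmid m$, the condition just says
that $D_m=\Z_m$; in other words, $\Tr(cx^m)=0$ has a non-zero solution $x$ for
every $c\in\F_{p^3}^*$. Both outcomes occur for values of $m$ between the two
bounds, as the examples in Section \ref{sthree} show.

In dimension four our result is partial: it needs $p$ to be large, and it
leaves the one-dimensional groups aside.

\begin{restatable}{theorem}{dimfour}\label{four}
Let $d=4$, let $p$ be sufficiently large, and suppose that $G$ is not
one-dimensional. Then $G$ is synchronizing if and only if $G$ is
$2$-transitive or $H$ has $\Omega^-(4,p)$ as a normal subgroup.
\end{restatable}

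Section \ref{tools} contains constructions of non-synchronizing maps and a
partial converse to them. Theorem \ref{main} and Corollary \ref{large} are
proved in Section \ref{sred}, Theorem \ref{three} in Section \ref{sthree}, and
Theorem \ref{four} in Section \ref{sfour}. Section \ref{sprob} lists what
remains to be done.

\section{Sections, subspaces and characters}\label{tools}

Call $(A,B)$ a \emph{witness} for $G$ if $A$ and $B$ are subsets of $V$, each
with more than one element, and $|Ag\cap B|=1$ for every $g\in G$. This
condition is symmetric in $A$ and $B$, and averaging over $G$ shows that it
forces $|A||B|=|V|$. The first lemma is due to Neumann \cite{neumann}.

\begin{lemma}\label{witness}
If $G$ is not synchronizing, then it has a witness.
\end{lemma}
\begin{proof}
Let $f$ be non-invertible, with no constant in $\langle G,f\rangle$, and let
$t$ be an element of this semigroup whose image $A$ is as small as possible.
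Then $1<|A|<|V|$. For $g\in G$, the image of $tgt$ is no smaller than $A$, so
$Ag$ meets each kernel class of $t$ exactly once. Take $B$ to be one of these
classes; it has $|V|/|A|>1$ elements.
\end{proof}

In the other direction we use linear maps. The next observation is the natural
extension of one half of Theorem \ref{two}, and we claim no novelty for it.

\begin{lemma}\label{subspaces}
Suppose that $V=A\oplus B$, where $A$ and $B$ are non-zero subspaces, and that
$Ah\cap B=0$ for all $h\in H$. Then $G$ is not synchronizing.
\end{lemma}
\begin{proof}
Let $f$ be the projection onto $A$ with kernel $B$, and let $\mathcal A$ be
the family of all cosets of the subspaces $Ah$. Both $f$ and the elements of
$G$ map each member of $\mathcal A$ bijectively onto a member of $\mathcal A$.
Hence so does every element of $\langle G,f\rangle$, and none of them is
constant.
\end{proof}

We shall apply this in three situations. Part (a) below is the affine case of
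the known fact that synchronizing groups are primitive and basic \cite{acs}.
For two factors, the subspace $B$ in part (c) is one of Delsarte's maximum
rank distance codes \cite{delsarte}.

\begin{lemma}\label{obstructions}
In each of the following cases $G$ is not synchronizing.
\begin{enumerate}
\item[(a)] $H$ is reducible, or permutes the summands of a decomposition
$V=V_1\oplus\cdots\oplus V_t$ into $t\ge2$ non-zero subspaces.
\item[(b)] $V=\F_q^e$, $H\le\GamL(e,q)$, and some non-zero proper
$\F_q$-subspace has at most $q$ images under $H$.
\item[(c)] $V=V_1\otimes\cdots\otimes V_t$ over $\F_q$, where $t\ge2$ and each
$V_i$ has dimension at least $2$, and $H$ preserves the set of pure tensors.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we find $A$ and $B$ as in Lemma \ref{subspaces}.

(a) If $H$ is reducible, take a non-zero proper invariant subspace and any
complement. Otherwise $H$ is transitive on the summands, so there are linear
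isomorphisms $\theta_i:V_i\to V_1$. Take $A=V_1$, and let $B$ be the kernel of
$v_1+\cdots+v_t\mapsto v_1\theta_1+\cdots+v_t\theta_t$.

(b) Let $A$ be the given subspace, and start with $B=0$. As long as
$\dim A+\dim B<e$, the subspaces $Ah+B$ are proper. There are at most $q$ of
them, so they contain at most $1+q(q^{e-1}-1)<q^e$ vectors in all. Adjoining
to $B$ a vector outside their union preserves the conditions $Ah\cap B=0$.
Repeat until $\dim A+\dim B=e$.

(c) Let $V_1$ be a factor of largest dimension, identify it with an extension
field $K$ of $\F_q$, and identify the other $V_i$ with subspaces of $K$.
Multiplication in $K$ gives a linear map $\mu:V\to K$ which vanishes on no
non-zero pure tensor. Take $B=\ker\mu$ and
$A=V_1\otimes v_2\otimes\cdots\otimes v_t$, with all $v_i\ne0$. Then $\mu$
maps $A$ bijectively onto $K$, so $V=A\oplus B$. Each $Ah$ consists of pure
tensors, so $Ah\cap B=0$.
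\end{proof}

To show that a group is synchronizing we must also exclude witnesses which are
not subspaces. For this we use characters, as is customary in the theory of
factorizations of abelian groups \cite{szabosands}. Write
$\psi(s)=\exp(2\pi\mathrm{i}s/p)$ for $s\in\F_p$. For $X\subseteq V$ and a
linear form $\lambda$ on $V$, put
\[
\widehat X(\lambda)=\sum_{x\in X}\psi(\lambda(x)).
\]
A \emph{point} is a $1$-dimensional subspace of $V$, and the
\emph{directions} of $X$ are the points spanned by differences of distinct
elements of $X$.

\begin{lemma}\label{characters}
Let $(A,B)$ be a witness for $G$.
\begin{enumerate}
\item[(a)] No $H$-orbit on points contains both a direction of $A$ and a
direction of $B$.
\item[(b)] If $|A|=p$, then some hyperplane contains no point of some
$H$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in H$. Every translate of $Ah$ meets $B$ once, so every vector is
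uniquely of the form $b-ah$ with $a\in A$ and $b\in B$. Given that
$|A||B|=|V|$, this is equivalent by Fourier inversion to
\begin{equation}\label{product}
\widehat B(\lambda)\,\overline{\widehat{Ah}(\lambda)}=0
\qquad\mbox{for all }\lambda\ne0.
\end{equation}

For $c\in\F_p^*$, the number $\widehat{cAh}(\lambda)$ is an algebraic
conjugate of $\widehat{Ah}(\lambda)$. So (\ref{product}) also holds with $cAh$
in place of $Ah$, and the vectors $b-c(ah)$ are distinct. Thus
$c(a-a')h\ne b-b'$ whenever $a\ne a'$, which is (a).

The characteristic function of $B$ is not constant, so
$\widehat B(\lambda)\ne0$ for some $\lambda\ne0$. Then
$\widehat{Ah}(\lambda)=0$ for all $h\in H$. A sum of $p$ complex $p$th roots
of unity vanishes only if they are distinct. Hence, if $|A|=p$, the form
$\lambda$ is injective on every $Ah$, and $\ker\lambda$ contains no image
under $H$ of a direction of $A$. This proves (b).
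\end{proof}

\section{A reduction theorem}\label{sred}

Here we prove the following result, and then deduce Corollary \ref{large}.

\reduction*

The argument is the usual Clifford-theoretic analysis of a linear group, as in
Aschbacher's theorem \cite{aschbacher}. The point is that Lemma
\ref{obstructions} disposes of each alternative as it arises.

\begin{proof}
Among the subfields of $\End(V)$ which contain the identity and are normalized
by $H$, choose a maximal one, $F=\F_q$ with $q=p^f$. Then $V=F^e$ and
$H\le\GamL(e,q)$, and $e\ge2$ by hypothesis. Put $C=H\cap\GL(e,q)$ and
$Z=H\cap F^*$. We have $|H:C|\le f$, and $Z$ fixes every $F$-subspace. So
Lemma \ref{obstructions}(b) gives
\begin{equation}\label{index}
q<f\,|C:Z|.
\end{equation}
In particular $C\ne Z$.

We claim that if $M$ is a normal subgroup of $H$, with $M\le C$ and
$M\not\le Z$, then $M$ is absolutely irreducible on $F^e$. The group $H$
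permutes the irreducible $FM$-submodules of $V$, and takes isomorphic ones to
isomorphic ones. By Lemma \ref{obstructions}(a), these submodules generate $V$
and form a single homogeneous component. Therefore the $F$-algebra spanned by
$M$ is simple. Its centre is a field which contains $F$ and is normalized by
$H$, and so equals $F$. By Wedderburn's theorems the algebra is a full matrix
algebra over $F$. Thus $V=W\otimes_FU$, where $M$ is absolutely irreducible on
$W$ and trivial on $U$; and $\dim W\ge2$ because $M\not\le Z$. The irreducible
submodules are the spaces $W\otimes u$ with $u\ne0$. Their union, the set of
pure tensors, is therefore $H$-invariant. Lemma \ref{obstructions}(c) gives
$\dim U=1$, proving the claim.

Let $N$ be minimal among such subgroups $M$. Then $Z(N)=N\cap Z$ by Schur's
lemma, and $N/Z(N)$ is a minimal normal subgroup of $H/Z(N)$.

Suppose first that $N/Z(N)$ is non-abelian. By minimality $N$ is perfect, so
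it is a central product of quasisimple groups $N_1,\ldots,N_t$ which are
permuted by $H$. The $F$-algebra spanned by $N_i$ is semisimple by Clifford's
theorem. Its centre commutes with $N$ and so is $F$; hence it is a full matrix
algebra over $F$. These $t$ algebras commute with each other and generate
$\End_F(V)$. So $V=V_1\otimes\cdots\otimes V_t$, with $N_i$ acting on the
$i$th factor and $\dim V_i\ge2$. A tensor is pure if and only if, for each
$i$, it lies in an irreducible $FN_i$-submodule. It follows that $H$ preserves
the pure tensors, and $t=1$ by Lemma \ref{obstructions}(c). This is case (a).

Now suppose that $N/Z(N)$ is an elementary abelian $r$-group. Representatives
of the cosets of $Z(N)$ in $N$ span $\End_F(V)$. They are eigenvectors, with
distinct characters, for the action of $N$ by conjugation, and so are linearly
independent. Hence $|N:Z(N)|=e^2$. It remains to bound $q$.

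If $e=2$, then $q$ is odd and $C/Z$ normalizes a four-group in $\PGL(2,q)$.
Such a four-group is its own centralizer, so $|C:Z|\le24$. By (\ref{index})
we have $p^f<24f$, whence $q\le128$.

Let $e\ge3$. For $x,y\in N$, the elements $x^r$ and $[x,y]$ are scalars, and
$[x,y]^r=[x^r,y]=1$. In particular $r$ divides $q-1$. Consider the map
\begin{equation}\label{power}
N/Z(N)\to F^*/(F^*)^r,\qquad xZ(N)\mapsto x^r(F^*)^r,
\end{equation}
whose target has order $r$. If $r$ is odd, it is a homomorphism. If $r=2$,
then $|N:Z(N)|\ge16$, so there are commuting elements $x,y$ which are
independent modulo $Z(N)$, and the map is a homomorphism on the group of order
$4$ that they generate. In both cases there is a non-scalar $x\in N$ such that
$x^r$ is an $r$th power in $F^*$. The eigenvalues of $x$ then lie in $F$.

The images under $H$ of an eigenspace of $x$ are eigenspaces of non-scalar
elements of $N$. Each subgroup of order $r$ in $N/Z(N)$ accounts for at most
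$r$ such eigenspaces. By Lemma \ref{obstructions}(b),
\[
q<r\,\frac{e^2-1}{r-1}<2e^2. \qedhere
\]
\end{proof}

\paragraph{Proof of Corollary \ref{large}}
Suppose that $G$ is not one-dimensional. If case (b) of Theorem \ref{main}
holds and $d\ge3$, then $p<2d^2$. This is clear if $q<2e^2$; otherwise $e=2$,
$d\ge4$ and $p^2\le q\le128$. A soluble group cannot be in case (a) of that
theorem, so the first part follows.

For the second part we may take $p$ so large that $N$ is quasisimple. By
Larsen and Pink \cite[Theorem 0.2]{larsenpink}, there is a constant $j(d)$
such that every non-abelian composition factor of a subgroup of $\GL(d,p)$
either is of Lie type in characteristic $p$ or has order at most $j(d)$. Now
$C/Z$ embeds in $\Aut(N)$ by Schur's lemma, and $\Aut(N)$ embeds in
$\Aut(N/Z(N))$ because $N$ is perfect. So if $|N:Z(N)|\le j(d)$, then
(\ref{index}) gives $p<d\cdot j(d)!$. \qed

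\section{Groups of dimension three}\label{sthree}

This section is devoted to the classification for $d=3$.

\dimthree*

We first translate the question into one about the plane $\PG(2,p)$.

\begin{prop}\label{blocking}
Let $d=3$. Then $G$ is synchronizing if and only if every non-empty
$H$-invariant set of points of $\PG(2,p)$ meets every line.
\end{prop}
\begin{proof}
If an orbit misses a line, Lemma \ref{subspaces} applies to a point of that
orbit and the line. Conversely, if $G$ is not synchronizing, it has a witness
$(A,B)$. As $|A||B|=p^3$, we may assume by symmetry that $|A|=p$, and Lemma
\ref{characters}(b) provides an orbit which misses a line.
\end{proof}

If $H\ge\SL(3,p)$, then $H$ is transitive on points and $G$ is synchronizing.
The other groups are treated in three subsections, following the cases of
Theorem \ref{main}.

\subsection{One-dimensional groups}

The orbits of $H$ on $\Z_v$ are the inverse images of the orbits of $J$ on
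$\Z_m$, and the lines are the translates of $D$. So the condition of
Proposition \ref{blocking} is exactly the condition in Theorem
\ref{three}(b). There are at least $m/3$ orbits and $|D|=p+1$, so it fails if
$m>3(p+1)$.

For $i\in\Z_m$, let $n_i$ be the number of elements of $D$ congruent to $i$.
Each non-zero element of $\Z_v$ is a difference of two elements of $D$ in
exactly one way. Counting pairs which are congruent modulo $m$, we get
\begin{equation}\label{moments}
\sum_in_i=p+1,\qquad\sum_in_i^2=p+\frac vm.
\end{equation}
If some $n_i$ is zero, the Cauchy--Schwarz inequality gives
$(p+1)^2\le(m-1)(p+v/m)$. Since $v=(p+1)^2-p$, this rearranges to
$(p+1)^2\le(m-1)^2p$, and so $m>\sqrt p+1$. Hence $D_m=\Z_m$ whenever
$m\le\sqrt p+1$.

Here are two examples between the bounds, with $H$ the subgroup of index $m$
in $\F_{p^3}^*$. We use the fact that $pD=D$, so that $n_{pi}=n_i$.

For $p=61$ and $m=13$ we have $n_0\equiv62\pmod3$, so $n_0\ne0$. If another
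$n_i$ were zero, then three would be, and $\sum n_i^2\ge62^2/10>352$, contrary
to (\ref{moments}). This group is synchronizing.

For $p=23$ and $m=7$, equations (\ref{moments}) read $n_0+3(n_1+n_3)=24$ and
$n_0^2+3(n_1^2+n_3^2)=102$. The values $n_0=3,6,9$ would give
$(n_1-n_3)^2=13,8,-11$ respectively. So $n_0=0$, and this group is not
synchronizing.

\medskip

For the rest of the section, suppose that $G$ is synchronizing and not
one-dimensional; we must show that $H\ge\SL(3,p)$. In Theorem \ref{main} we
have $e=3$ and $q=p$. Let $T$ be the image of $N$ in $\PGL(3,p)$. As $H$
normalizes $T$, the sets of points defined below in terms of $T$ are
$H$-invariant.

\subsection{The soluble case}

Suppose that $T$ is elementary abelian of order $9$. Then $p\equiv1\pmod3$;
let $\omega\in\F_p$ have order $3$. A non-scalar element $x$ of $N$ is
conjugate to $\omega x$, so its three eigenvalues are distinct. It fixes three
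points if it lies in the kernel of the homomorphism (\ref{power}), and no
point otherwise. If this kernel has order $3$, its three fixed points form an
$H$-invariant set, contrary to Lemma \ref{obstructions}(b).

So the kernel is the whole of $T$. Multiplying by scalars, we can represent
generators of $T$ by matrices $x,y$ with $x^3=y^3=1$. The matrix $y$ permutes
the eigenspaces of $x$ cyclically. Hence, in suitable coordinates, $T$ is
generated by $\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic permutation
matrix. The lines fixed by non-identity elements of $T$ are the three
coordinate lines and the nine lines
\[
X_1+\omega^iX_2+\omega^jX_3=0\qquad(0\le i,j\le2).
\]

Let $S$ be the set of points lying on at least four of these twelve lines. It
contains $(0,1,-1)$. A point with no zero coordinate lies on at most one of
the nine lines for each $i$, and a point with two zero coordinates lies on
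none of them. So a point of $S$ has exactly one zero coordinate, and its other
two coordinates have ratio $-\omega^k$ for some $k$. Since $-\omega^k\ne1$,
the set $S$ misses the line $X_2=X_3$. This contradicts Proposition
\ref{blocking}.

\subsection{The quasisimple case}

Now $T$ is a non-abelian simple subgroup of $\PSL(3,p)$. If $T=\PSL(3,p)$,
then $N=\SL(3,p)$ and we are done. This covers $p=2$, since the proper
subgroups of $\PSL(3,2)$ are soluble. For odd $p$, Mitchell's classification
\cite{mitchell} (see also \cite[Tables 8.3 and 8.4]{bhr}) shows that a proper,
absolutely irreducible, non-abelian simple subgroup $T$ of $\PSL(3,p)$
satisfies one of the following:
\begin{enumerate}
\item[(i)] $p\ge5$ and $T$ preserves a non-singular conic;
\item[(ii)] $T\cong\PSL(2,7)$ and $p\equiv1,2$ or $4\pmod7$;
\item[(iii)] $T\cong A_6$, $p\equiv1$ or $4\pmod{15}$, and $T$ is maximal in
$\PSL(3,p)$.
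\end{enumerate}

In case (i) the perfect group $N$ fixes the quadratic form defining the conic.
By Schur's lemma this form is unique up to a scalar, so $H$ preserves the
conic. A conic has external lines, contrary to Proposition \ref{blocking}.

An involution of $T$ lifts to a matrix with eigenvalues $1,-1,-1$. Its fixed
points are those of a line, its \emph{axis}, and one further point, its
\emph{centre}. The centres form an $H$-invariant set of size at most $21$ in
case (ii), and at most $45$ in case (iii). By Lemma \ref{obstructions}(b),
this size exceeds $p$. Three possibilities are left.

\paragraph{Case 1: $T\cong\PSL(2,7)$ and $p=11$.}
Elements of orders $2$, $3$, $4$ and $7$ fix $13$, $1$, $1$ and $0$ lines
respectively. So the number of orbits of $T$ on lines is
\[
(133+21\cdot13+56+42)/168=3.
\]
Two involutions with the same axis would have a product of order $11$, so the
axes form an orbit of length $21$. A subgroup of order $3$ fixes a unique
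point and a unique line, and these are fixed by its normalizer $S_3$. Every
larger subgroup of $T$ contains a copy of $S_4$, and the faithful
$3$-dimensional representations of $S_4$ in characteristic $11$ are
irreducible. Hence the points fixed by elements of order $3$ form a $T$-orbit
$S$ of length $28$, and the same is true of lines. The third orbit on lines
has length $84$.

Suppose that lines in the orbits of lengths $21$, $28$ and $84$ contain $a$,
$b$ and $c$ points of $S$. By Proposition \ref{blocking}, these numbers are
positive. Counting incidences of lines with points of $S$, and with ordered
pairs of points of $S$, gives
\[
21a+28b+84c=28\cdot12,\qquad21a^2+28b^2+84c^2=28\cdot12+28\cdot27.
\]
The first equation forces $a=4a'$ and $b=3b'$ for integers $a',b'$, and then
\[
a'+b'+c=4,\qquad4a'^2+3b'^2+c^2=13.
\]
At the three positive solutions of the linear equation, the quadratic
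expression takes the values $20$, $17$ and $11$. This is a contradiction.

\paragraph{Case 2: $T\cong A_6$ and $p=19$.}
Since $T$ is maximal in $\PSL(3,19)$, its index in the image of $H$ in
$\PGL(3,19)$ divides $3$. But $T$ has trivial centralizer, and its outer
automorphism group has order $4$. So the image of $H$ is $T$.

Each of the $45$ involutions fixes $21$ of the $381$ points. Each of the $90$
elements of order $4$ and $144$ elements of order $5$ fixes at least one,
since $381\equiv1\pmod{10}$. So the number of orbits on points is at least
\[
(381+45\cdot21+90+144)/360>4.
\]
An element of order $5$ acts on $V$ as the sum of a trivial module and an
irreducible $2$-dimensional module. It therefore fixes a line, and has four
cycles on the $20$ points of that line. This line meets at most four orbits,
contrary to Proposition \ref{blocking}.

\paragraph{Case 3: $T\cong A_6$ and $p=31$.}
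Let $t\in T$ have order $5$. Its lift of order $5$ in $\SL(3,31)$ is
diagonalizable and conjugate to its inverse, so it has eigenvalues
$1,\varepsilon,\varepsilon^{-1}$ with $\varepsilon\ne1$. Let $P$ be the
eigenspace for $\varepsilon$. An involution inverting $t$ moves $P$. Every
subgroup of $A_6$ properly containing $\langle t\rangle$ is dihedral of order
$10$, or $A_5$, or $A_6$, and so contains such an involution. Hence the
stabilizer of $P$ in $T$ is $\langle t\rangle$. The set of points fixed by no
involution of $T$ is therefore non-empty. It misses every axis, again contrary
to Proposition \ref{blocking}.

\medskip

All cases other than $N=\SL(3,p)$ have been excluded, and Theorem \ref{three}
follows. \qed

\section{Proof of Theorem \ref{four}}\label{sfour}

We recall the statement.

\dimfour*

We begin with the orthogonal groups, for which $p$ need not be large. The last
step of the proof is an instance of Delsarte's bound for cliques
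\cite{delsarte73}, which we derive directly.

\begin{prop}\label{orthogonal}
If $p$ is odd, $d=4$ and $H\ge\Omega^-(4,p)$, then $G$ is synchronizing.
\end{prop}
\begin{proof}
We may take $H=\Omega^-(4,p)$. Let $Q$ be the invariant quadratic form,
$\beta(x,y)=Q(x+y)-Q(x)-Q(y)$ its polar form, and $\eta$ the quadratic
character of $\F_p$, with $\eta(0)=0$. There are three $H$-orbits on points,
distinguished by the value of $\eta(Q(x))$.

Suppose that $(A,B)$ is a witness. Every hyperplane contains a non-zero
singular vector. The restriction of $Q$ to it has rank at least $2$, and so
takes all values. Thus every hyperplane meets all three orbits, and
$|A|=|B|=p^2$ by Lemma \ref{characters}(b). By Lemma \ref{characters}(a), the
directions of one of the two sets, say $A$, all lie in one orbit. They are not
singular, for otherwise a translate of $A$ would span a totally singular
subspace, and such subspaces have at most $p$ elements. So $\eta(Q(a-a'))$ has
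a constant value $\pm1$ for distinct $a,a'\in A$.

Put $w(u)=\bigl|\sum_{a\in A}\psi(\beta(u,a))\bigr|^2$, so that
$\sum_{u\in V}w(u)=p^6$. As $Q$ has minus type, $\sum_u\psi(sQ(u))=-p^2$ for
$s\in\F_p^*$. Completing the square, we obtain
\begin{equation}\label{gauss}
\sum_{u\in V}\psi(sQ(u))\,w(u)=-p^2\sum_{a,a'\in A}\psi(-Q(a-a')/s)
\qquad(s\in\F_p^*).
\end{equation}
Sum over $s\ne0$ and add $\sum_uw(u)$ to both sides. The result is
\[
p\sum_{Q(u)=0}w(u)=p^6-p^2\bigl(p^2(p-1)-p^2(p^2-1)\bigr)=2p^6-p^5,
\]
and hence $\sum_{Q(u)\ne0}w(u)=p^4(p-1)^2$. On the other hand, multiply
(\ref{gauss}) by $\eta(s)$, sum over $s$, and cancel the Gauss sum
$\sum_s\eta(s)\psi(s)$. This gives
\[
\Bigl|\sum_{u\in V}\eta(Q(u))\,w(u)\Bigr|
=p^2\Bigl|\sum_{a,a'\in A}\eta(Q(a-a'))\Bigr|=p^4(p^2-1).
\]
Since $w\ge0$, we conclude that $p^2-1\le(p-1)^2$, which is false. So there is
no witness, and Lemma \ref{witness} applies.
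\end{proof}

This proves one direction of Theorem \ref{four}. For the other, let $G$ be
synchronizing and let $p$ be large. By Corollary \ref{large}(b), $N$ is an
absolutely irreducible quasisimple subgroup of $\GL(4,p)$ or $\GL(2,p^2)$, of
Lie type in characteristic $p$. These groups are known \cite{lubeck,bhr}. In
$\GL(4,p)$ they are $\SL(4,p)$, $\Sp(4,p)$, $\Omega^-(4,p)$, and $\SL(2,p)$
acting on binary cubic forms. In $\GL(2,p^2)$ they are $\SL(2,p^2)$ and
$\SL(2,p)$.

The groups $\SL(4,p)$, $\Sp(4,p)$ and $\SL(2,p^2)$ are transitive on non-zero
vectors, and make $G$ $2$-transitive. So we only have to exclude
$N\cong\SL(2,p)$. In each of its two representations, each of the $p+1$ Sylow
$p$-subgroups fixes a unique $1$-dimensional $\F_q$-subspace, and these
subspaces form an $H$-invariant set $S$.

If $q=p^2$, then $|S|\le q$, contrary to Lemma \ref{obstructions}(b). If
$q=p$, then $S$ consists of the points spanned by the cubes $(aX+bY)^3$. As
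$p>3$, every binary cubic form in $a,b$ can be written as
$\lambda((aX+bY)^3)$ for some linear form $\lambda$ on $V$. Choosing an
irreducible cubic, we obtain a hyperplane $\ker\lambda$ which contains no
point of $S$. This contradicts Lemma \ref{subspaces}. \qed

\section{Problems}\label{sprob}

The classification is still open for $d\ge4$. For $d=4$ and large $p$, only
one family is left.

\begin{prob}
Which subgroups of $\mathrm{A}\GamL(1,p^4)$ are synchronizing?
\end{prob}

By Theorem \ref{two} and Proposition \ref{blocking}, the converse of Lemma
\ref{subspaces} holds for $d\le3$. It fails for $d=6$. To see this, let $H$ be
the group of similarities of a quadratic form of plus type on $\F_p^6$. It has
two orbits on non-zero vectors. So one of the subspaces in Lemma
\ref{subspaces} would be totally singular and the other anisotropic, and their
dimensions would add up to at most $5$. On the other hand, the ovoids of
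Conway, Kleidman and Wilson \cite{ckw} give a set $B$ of $p^3$ vectors with
non-singular differences. If $A$ is a totally singular $3$-space, the sets
$B+a$ with $a\in A$ partition $V$. The map sending $B+a$ to $a$ takes every
coset of a totally singular $3$-space bijectively onto $A$, so $G$ is not
synchronizing.

\begin{prob}
Does the converse of Lemma \ref{subspaces} hold for $d=4$ and $d=5$ when $p$
is large? In particular, is $\F_p^5\rtimes\Omega(5,p)$ synchronizing for large
$p$?
\end{prob}

Finally, the restriction on $p$ in Corollary \ref{large}(a) comes only from
case (b) of Theorem \ref{main}.

\begin{prob}
Are all but finitely many soluble synchronizing groups one-dimensional?
\end{prob}

\begin{thebibliography}{99}

\bibitem{acs}
J. Ara\'ujo, P. J. Cameron and B. Steinberg, Between primitive and
$2$-transitive: synchronization and its friends.
\textit{EMS Surv. Math. Sci.} \textbf{4} (2017), 101--184.

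\bibitem{ArnoldSteinberg}
F. Arnold and B. Steinberg, Synchronizing groups and automata.
\textit{Theoret. Comput. Sci.} \textbf{359} (2006), 101--110.

\bibitem{aschbacher}
M. Aschbacher, On the maximal subgroups of the finite classical groups.
\textit{Invent. Math.} \textbf{76} (1984), 469--514.

\bibitem{bccsz}
J. N. Bray, Q. Cai, P. J. Cameron, P. Spiga and H. Zhang, The Hall--Paige
conjecture, and synchronization for affine and diagonal groups.
\textit{J. Algebra} \textbf{545} (2020), 27--42.

\bibitem{bhr}
J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \textit{The Maximal Subgroups
of the Low-Dimensional Finite Classical Groups}, London Math. Soc. Lecture
Note Series \textbf{407}, Cambridge University Press, 2013.

\bibitem{cameron}
P. J. Cameron, Synchronizing groups and weakly perfect graphs: a survey.
arXiv:2609.12811 (2026).

\bibitem{ckw}
J. H. Conway, P. B. Kleidman and R. A. Wilson, New families of ovoids in
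$O_8^+$. \textit{Geom. Dedicata} \textbf{26} (1988), 157--170.

\bibitem{delsarte73}
P. Delsarte, An algebraic approach to the association schemes of coding
theory. \textit{Philips Res. Rep. Suppl.} \textbf{10} (1973).

\bibitem{delsarte}
P. Delsarte, Bilinear forms over a finite field, with applications to coding
theory. \textit{J. Combin. Theory Ser. A} \textbf{25} (1978), 226--241.

\bibitem{larsenpink}
M. J. Larsen and R. Pink, Finite subgroups of algebraic groups.
\textit{J. Amer. Math. Soc.} \textbf{24} (2011), 1105--1158.

\bibitem{lubeck}
F. L\"ubeck, Small degree representations of finite Chevalley groups in
defining characteristic. \textit{LMS J. Comput. Math.} \textbf{4} (2001),
135--169.

\bibitem{mitchell}
H. H. Mitchell, Determination of the ordinary and modular ternary linear
groups. \textit{Trans. Amer. Math. Soc.} \textbf{12} (1911), 207--242.

\bibitem{neumann}
P. M. Neumann, Primitive permutation groups and their section-regular
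partitions. \textit{Michigan Math. J.} \textbf{58} (2009), 309--322.

\bibitem{singer}
J. Singer, A theorem in finite projective geometry and some applications to
number theory. \textit{Trans. Amer. Math. Soc.} \textbf{43} (1938), 377--385.

\bibitem{szabosands}
S. Szab\'o and A. D. Sands, \textit{Factoring Groups into Subsets}, CRC Press,
Boca Raton, 2009.

\end{thebibliography}
\end{document}
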